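\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{BBM}{Theorem (Bollob\'as, Brightwell and Morris)}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}{Conjecture}
\newtheorem{qu}{Question}

\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\L{\mathcal{L}}
\def\P{\mathcal{P}}
\def\R{\mathcal{R}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\ZZ{\mathcal{Z}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\d{\partial}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\begin{document}
\title[Shadows up to the Fibonacci threshold]{Shadows of ordered graphs up to the Fibonacci threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as, Brightwell and Morris proved that, for large $n$, a family of fewer than $n$ ordered graphs on $n$ vertices is no larger than its shadow. We extend this to families of any size up to the Fibonacci number $F_n$. Let $b_k(n)=\sum_{i\le k}\binom{n-i}{i}$. For fixed $k$ and large $n$, we show that every family $\G$ of at most $b_k(n)$ ordered graphs on $[n]$ satisfies $|\d\G|\ge |\G|\,b_k(n-1)/b_k(n)$, which is best possible. We also show that the resulting bound on $|\G|-|\d\G|$ holds, up to a factor $1+o(1)$, uniformly for all $k$. In particular, if $|\G|\le F_n$ then $|\d\G|\ge(1/\varphi-o(1))|\G|$, where $\varphi$ is the golden ratio. Finally, we confirm a conjecture of the same authors on the least possible polynomial speed of a hereditary property.
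\end{abstract}

\maketitle

\section{Introduction}

Given a family of objects of the same size, how few objects can be obtained by deleting one point from a member of the family? For multisets the answer was found by Macaulay~\cite{Mac} in 1927, and for sets by Kruskal~\cite{Krus} and Katona~\cite{Kat} in the 1960s. When the points are ordered and the remaining ones are renumbered, much less is known. Danh and Daykin~\cite{DD} solved the problem for binary words, and Shaw~\cite{Shaw} solved it over larger alphabets at a natural sequence of sizes. For related problems, see~\cite{LR,Raty}.

The corresponding question for graphs was raised by Bollob\'as, Brightwell and Morris~\cite{BBM}. An \emph{ordered graph} has a linearly ordered vertex set, which we always identify with $[n]=\{1,\ldots,n\}$. The \emph{shadow} of a family $\G$ of ordered graphs on $[n]$ is
$$\d\G \;=\; \big\{G-v \,:\, G\in\G,\ v\in[n]\big\},$$
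a family of ordered graphs on $[n-1]$.

\begin{BBM}
If $n\ge135$ and $\G$ is a family of fewer than $n$ ordered graphs on $[n]$, then $|\d\G|\ge|\G|$.
\end{BBM}

They asked for extensions to families of linear and quadratic size. We shall prove bounds for polynomial sizes of every degree, and for exponential sizes. Define
$$b_k(n)\;=\;\sum_{0\le i\le\min\{k,n/2\}}\binom{n-i}{i}\qquad\text{and}\qquad p_k(n)\;=\;1-\frac{b_k(n-1)}{b_k(n)}.$$
Thus $b_1(n)=n$, while for $k\ge \lfloor n/2\rfloor$ we have $b_k(n)=F_n$, the Fibonacci number (with $F_0=F_1=1$).

\begin{thm}\label{exact}
For every $k\in\N$ there exists $n_0(k)$ such that the following holds for all $n\ge n_0(k)$. If $\G$ is a family of at most $b_k(n)$ ordered graphs on $[n]$, then
$$|\d\G|\;\ge\;\big(1-p_k(n)\big)|\G|.$$
\end{thm}

\begin{thm}\label{asymp}
For every $\eps>0$ there exists $n_1(\eps)$ such that the following holds for all $n\ge n_1(\eps)$ and \emph{all} $k\in\N$. If $\G$ is a family of at most $b_k(n)$ ordered graphs on $[n]$, then
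$$|\d\G|\;\ge\;\big(1-(1+\eps)p_k(n)\big)|\G|.$$
\end{thm}

For all $n$ and $k$ there is a family of size $b_k(n)$ whose shadow has size $b_k(n-1)$. So Theorem~\ref{exact} is sharp, and Theorem~\ref{asymp} is sharp apart from the factor $1+\eps$. The case $k=1$ of Theorem~\ref{exact} is the theorem quoted above. The case $k=2$ shows that if $|\G|<\binom{n-2}{2}+n$ then $|\d\G|\ge|\G|-n+3$, which answers Question~1 of~\cite{BBM} for large $n$.

To describe the exponential range, write $h(p)=-p\log p-(1-p)\log(1-p)$ and $\varphi=(1+\sqrt5)/2$. We shall see that, for each $0<p\le\varphi^{-2}$,
$$|\G|\le\exp\Big(\frac{h(p)}{1+p}\,n\Big)\qquad\Longrightarrow\qquad|\d\G|\ge\big(1-p-o(1)\big)|\G|,$$
and that the constant $1-p$ cannot be improved. At $p=\varphi^{-2}$ the hypothesis reads $|\G|\le\varphi^n$, and $1-p=1/\varphi$.

The motivation in~\cite{BBM} came from \emph{hereditary properties}, that is, classes $\P$ of ordered graphs which are closed under deleting vertices. Write $\P_n$ for the members of $\P$ on $[n]$. Balogh, Bollob\'as and Morris~\cite{BaBM} proved that the \emph{speed} $|\P_n|$ is either eventually a polynomial, or at least $F_n$ for every $n$. Theorem~\ref{asymp} therefore covers the whole range below this jump. For polynomial speeds our methods give the following.

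\begin{cor}\label{hered}
Let $\P$ be a hereditary property of ordered graphs, and let $k\in\N$.
\begin{itemize}
\item[$(a)$] If $N\ge n_0(k)$ and $|\P_N|<b_k(N)$, then $|\P_n|/b_k(n)$ is non-increasing for $n\ge N$.
\item[$(b)$] If $|\P_n|=\Theta(n^k)$, then $|\P_n|\ge b_k(n)$ for every $n\in\N$.
\end{itemize}
\end{cor}

Part~$(b)$ is Conjecture~2 of~\cite{BBM}.

Both theorems start from a reduction to families closed under deleting edges. Theorem~\ref{exact} is then a stability argument based on Macaulay's theorem. For Theorem~\ref{asymp} we expose a random member of the family from left to right. A small shadow makes it hard to predict that the next vertex is isolated, and this forces entropy except at vertices which are predictably \emph{not} isolated. In the extremal families each edge has one such endpoint, and the main work is to show that no family does better.

Section~\ref{exsec} describes the extremal families, and Section~\ref{downsec} contains the reduction. Theorem~\ref{exact} is proved in Section~\ref{polysec}, and the entropy argument occupies Section~\ref{expsec}. We deduce Theorem~\ref{asymp} and Corollary~\ref{hered} in Section~\ref{proofsec}, and state what remains open in Section~\ref{qsec}.

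\section{The extremal families, and notation}\label{exsec}

Let $\L_i(n)$ be the family of ordered graphs on $[n]$ which consist of $i$ disjoint edges, each joining two consecutive vertices. Let $\R_k(n)=\L_0(n)\cup\dots\cup\L_k(n)$. These families appear in~\cite{BBM}.

\begin{prop}\label{ext}
We have $|\R_k(n)|=b_k(n)$ and $\d\R_k(n)=\R_k(n-1)$.
\end{prop}

\begin{proof}
A member of $\L_i(n)$ is a sequence of $i$ edges and $n-2i$ isolated vertices, so $|\L_i(n)|=\binom{n-i}{i}$. Deleting a vertex from a member of $\R_k(n)$ gives a member of $\R_k(n-1)$, and appending an isolated vertex to a member of $\R_k(n-1)$ gives a member of $\R_k(n)$.
\end{proof}

All logarithms are natural unless a base is shown. Put $\eta(p)=h(p)/(1+p)$ and $p_0=\varphi^{-2}$. Since
\begin{equation}\label{etaprime}
\eta'(p)\;=\;\frac{1}{(1+p)^2}\log\frac{(1-p)^2}{p},
\end{equation}
the function $\eta$ increases on $[0,p_0]$ and decreases on $[p_0,1]$. Its maximum is $\eta(p_0)=\log\varphi$.

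\begin{obs}\label{sizes}
Let $1\le k\le n/2$ and $n\to\infty$.
\begin{itemize}
\item[$(a)$] If $k$ is fixed, then $np_k(n)=k+k(k-1)/n+O(n^{-2})$.
\item[$(b)$] If $k=o(n)$, then $b_k(n)\sim\binom{n-k}{k}$ and $p_k(n)\sim k/n$.
\item[$(c)$] If $k/n\to\alpha>0$ and $q=\min\{\alpha/(1-\alpha),p_0\}$, then $p_k(n)\to q$ and $\frac1n\log b_k(n)\to\eta(q)$.
\end{itemize}
\end{obs}

\begin{proof}
The number $p_k(n)$ is the average of $i/(n-i)$ over $0\le i\le k$, with weights $\binom{n-i}{i}$. The ratio of the weight of $i-1$ to that of $i$ is $\frac{i(n-i+1)}{(n-2i+1)(n-2i+2)}$, which gives $(a)$ and $(b)$. For $(c)$, use that $\frac1n\log\binom{n-i}{i}=\eta\big(\frac{i}{n-i}\big)+o(1)$, uniformly in $i$.
\end{proof}

We write $\Z^s(d)$ for the set of vectors of $s$ non-negative integers with sum $d$, and $e_j$ for the $j$th unit vector. The shadow of $A\subset\Z^s(d)$ is $\d A=\{a-e_j: a\in A,\ a_j\ge1\}$. For a set of vectors or a family of graphs, we put $\Delta(A)=|A|-|\d A|$. For real $x$ we put $\binom{d+x}{d}=\prod_{j=1}^d(1+x/j)$ and $x_+=\max\{x,0\}$. Entropy is denoted by $H$; the standard facts about it which we use can be found in~\cite{CT}.

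\section{Down-sets and cores}\label{downsec}

A family of ordered graphs on $[n]$ is a \emph{down-set} if it is closed under deleting edges. Note that each member of a down-set $\G$ has at most $\log_2|\G|$ edges.

Our first lemma is the analogue for graphs of the down-compression of words in~\cite{DD}. Its proof combines two known ideas: the standard monomials of a set system form a down-set (see~\cite{ARS}), and suitable initial ideals are compatible with increasing maps (see~\cite[Lemma~2.3]{JLR}).

\begin{lemma}\label{down}
To every family $\G$ of ordered graphs on $[n]$ one can assign a down-set $\G^*$ so that $|\G^*|=|\G|$, $\d(\G^*)\subset(\d\G)^*$, and $\G_1^*\subset\G_2^*$ whenever $\G_1\subset\G_2$.
\end{lemma}

\begin{proof}
Order the pairs of vertices lexicographically. For graphs $M'\ne M$, write $M'\prec M$ if the last pair on which they differ is an edge of $M$. Let $x_M(G)$ be $1$ if $E(M)\subset E(G)$, and $0$ otherwise. Let $\G^*$ consist of those $M$ for which $x_M$, as a real function on $\G$, is not a linear combination of the functions $x_{M'}$ with $M'\prec M$. The functions $x_M$ span all functions on $\G$, so $|\G^*|=|\G|$. A relation which holds on $\G_2$ also holds on $\G_1$, so $\G_1^*\subset\G_2^*$.

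Suppose that $M\notin\G^*$ and $e\notin E(M)$. Multiply the relation for $x_M$ by $x_e$. Since $M'\prec M$ implies $M'\cup\{e\}\prec M\cup\{e\}$, we obtain $M\cup\{e\}\notin\G^*$. Hence $\G^*$ is a down-set.

Finally, let $M\in\G^*$ and $v\in[n]$. To show that $M-v\in(\d\G)^*$, we may assume that $v$ is isolated in $M$. Let $\iota$ denote insertion of an isolated vertex at position $v$. This map preserves $\prec$, and $x_{M'}(G-v)=x_{\iota M'}(G)$. So a relation for $x_{M-v}$ on $\d\G$ would give a relation for $x_M$ on $\G$.
\end{proof}

In particular $|\d(\G^*)|\le|\d\G|$, so it suffices to prove our theorems for down-sets.

The \emph{core} of an ordered graph is obtained by deleting its isolated vertices. If the core has $t$ vertices, then the isolated vertices fall into $t+1$ \emph{gaps}, whose sizes form a vector in $\Z^{t+1}(n-t)$. Let $A_C$ be the set of gap vectors of the members of $\G$ with core $C$. Deleting an isolated vertex does not change the core, so
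\begin{equation}\label{cores}
\Delta(\G)\;\le\;\sum_C\Delta(A_C).
\end{equation}
We can also \emph{split} a set $A\subset\Z^s(d)$ at a coordinate $j$, into
$$A^0_j=\{a\in A: a_j=0\}\qquad\text{and}\qquad A^1_j=\{a-e_j: a\in A,\ a_j\ge1\}.$$
The sets $\d A^0_j$ and $\d A^1_j+e_j$ are disjoint subsets of $\d A$, so
\begin{equation}\label{split}
\Delta(A)\;\le\;\Delta(A^0_j)+\Delta(A^1_j).
\end{equation}

We shall use the following known Lov\'asz-type form of Macaulay's theorem (cf.~\cite{BFS}). We include the short deduction.

\begin{lemma}\label{mac}
Let $d\ge1$ and $A\subset\Z^s(d)$. If $|A|=\binom{d+x}{d}$ with $x\ge0$ real, then $|\d A|\ge\binom{d-1+x}{d-1}$. Equivalently, $\Delta(A)\le\frac{x}{d+x}|A|$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Macaulay's theorem~\cite{Mac} states that initial segments of the colexicographic order minimise the shadow among subsets of $\Z^s(d)$ of a given size. So we may assume that $A$ is closed under moving a unit to the first coordinate. Then $\d A$ contains the disjoint sets $\d^jA_1^0+(j-1)e_1$ for $1\le j\le d$.

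Suppose the lemma fails. As $A_1^1\subset\d A$, we have $|A_1^0|\ge\Delta(A)>\binom{d+x-1}{d}$. By induction,
$$|\d A|\;\ge\;\sum_{j=1}^d\binom{d-j+x-1}{d-j}\;=\;\binom{d-1+x}{d-1},$$
a contradiction.
\end{proof}

\section{Families of polynomial size}\label{polysec}

In this section we prove Theorem~\ref{exact}. The case $k=1$ follows from~\cite{BBM}, applied to a subfamily of size $n-1$ if $|\G|=n$. So fix $k\ge2$, let $n\to\infty$, and write $b=b_k(n)\sim n^k/k!$. The \emph{gain} of a set $A$ of vectors is
$$g(A)\;=\;n\big(\Delta(A)-p_k(n)|A|\big).$$

\begin{lemma}\label{gain}
Let $A\subset\Z^s(n-t)$, where $0\le t=O(\log n)$ and $1\le|A|\le b$. Then
$$\frac{g(A)}{|A|}\;\le\;\frac{k(t-2k+1)+o(t+1)}{n}\,-\,\big(1-o(1)\big)\frac{\log(b/|A|)}{\log n}.$$
In particular, if $g(A)>0$ then $|A|\ge(1-\delta)b$, where $\delta=(\log n)^3/n$.
\end{lemma}

\begin{proof}
Put $d=n-t$, $|A|=\binom{d+x}{d}$ and $b=\binom{d+x^*}{d}$, so that $0\le x\le x^*\le k+1$. On $[0,k+1]$, the function $\log\binom{d+x}{d}$ has derivative $\log n+O(1)$, and $nx/(d+x)$ has derivative $1+o(1)$. Since $\binom{d+k}{d}=\big(1+O(\frac{t+1}{n})\big)b$, it follows that
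$$x^*=k+o\Big(\frac{t+1}{n}\Big)\qquad\text{and}\qquad x^*-x=\big(1+o(1)\big)\frac{\log(b/|A|)}{\log n}.$$
Also $nk/(d+k)=k+\big(k(t-k)+o(1)\big)/n$. Now apply Lemma~\ref{mac} and Observation~\ref{sizes}$(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Suppose that $\G$ is a down-set with $|\G|\le b$ and $\Delta(\G)>p_k(n)|\G|$. Every core has $O(\log n)$ vertices, and by~\eqref{cores} the sets $A_C$ have positive total gain. Fix a core $C$, with $t$ vertices, such that $A=A_C$ has positive gain. Then $|\d A|<|A|$ and $|A|\ge(1-\delta)b$.

By~\eqref{split} and Lemma~\ref{gain}, for each gap $j$ one of $A^0_j$ and $A^1_j$ has size at least $(1-\delta)b$, and so the other has size at most $\delta b$. Call $j$ \emph{active} if $A^1_j$ is the large one. Let $\Sigma$ be the set of all vectors in $\Z^{t+1}(n-t)$ supported on the active gaps, and let $A^\circ=A\cap\Sigma$. Then $|A^\circ|\ge|A|-(t+1)\delta b=(1-o(1))b$.

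\medskip
\noindent\textbf{Claim 1}: There are exactly $k+1$ active gaps, and so $|A^\circ|=(1-o(1))|\Sigma|$.
\medskip

There are at least $k+1$, by the size of $A^\circ$. If $i$ and $j$ are distinct active gaps, then $A^1_i$ and $A^1_j$ are subsets of $\d A$ of size at least $|A|-\delta b$. So they share at least $|A|-2\delta b$ points. Thus $a-e_i+e_j\in A$ for all but at most $2\delta b$ points $a\in A$, and at most $2\delta b$ lines in direction $e_j-e_i$ meet $A$.

Fix an active gap $i$. Choose $a\in A$ uniformly and discard $a_i$, which is determined by the other coordinates. For each active $j\ne i$, the entropy of $a_j$ given all the remaining coordinates is at least $\log(|A|/2\delta b)=(1-o(1))\log n$. By the chain rule these entropies sum to at most $\log|A|\le k\log n$. This proves the claim.

\medskip
\noindent\textbf{Claim 2}: The graphs with core $C$ and gap vector in $\Sigma$ are exactly the members of $\L_k(n)$.
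\medskip

We identify vectors with the corresponding graphs. The vertices of $C$ between two consecutive active gaps form a \emph{block}, so there are $k$ blocks. In a member of $\Sigma$, each block occupies consecutive positions, and the positions of the blocks determine the graph. A vertex of $C$ outside the blocks has the same position in every member of $\Sigma$.

For an edge $e$ of $C$, let $A^\circ-e$ be the family obtained by deleting this edge from each member of $A^\circ$. It is a subfamily of $\G$, disjoint from $A$. If every block had a vertex which is not isolated in $C-e$, then the deletion would be injective, and $|\G|\ge|A|+|A^\circ|>b$. Hence $e$ \emph{owns} some block, in the sense that all vertices of the block are endpoints of $e$ of degree one. Different edges own different blocks. So $C$ has at most $k$ edges, and $t\le2k$.

Every other set $A_{C'}$ has size at most $\delta b$, so by Lemma~\ref{gain} its gain is at most $-(1-o(1))|A_{C'}|$. The total gain is positive, and therefore
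\begin{equation}\label{rest}
|\G|-|A|\;\le\;\big(1+o(1)\big)g(A)\;\le\;\big(t-2k+1+o(1)\big)\frac{n^{k-1}}{(k-1)!}.
\end{equation}
Thus $t\ge2k-1$. So $C$ has exactly $k$ edges, each owning exactly one block.

A member of $A^\circ-e$ determines the positions of the $k-1$ blocks not owned by $e$. It therefore determines the vector in $\Z^k(n-t)$ obtained from the active gaps by adding together the two on either side of the block of $e$. For fixed $\gamma>0$, all but $O(\gamma n^{k-1})$ vectors in $\Z^k(n-t)$ arise in this way from at least $\gamma n$ members of $\Sigma$. By Claim~1, it follows that
$$|A^\circ-e|\;\ge\;\big(1-o(1)\big)\frac{n^{k-1}}{(k-1)!}.$$
Comparing with~\eqref{rest}, we find that $t=2k$, so $C$ is a perfect matching, and that no two of the families $A^\circ-e$ are disjoint.

Suppose that some vertex of $C$ lies outside the blocks. Let $e$ be its edge, and let $e'$ be another edge. The position of this vertex is isolated throughout $A^\circ-e$ and non-isolated throughout $A^\circ-e'$, a contradiction. So the blocks are precisely the edges, and the claim follows.

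\medskip
For $0\le i\le k$, let $L_i$ and $B_i$ be the sets of gap vectors of $\L_i(n)$ and $\G\cap\L_i(n)$. Write $|B_i|=(1-\theta_i)|L_i|$; we have shown that $\theta_k=o(1)$. The set $B_i$ is separated from the other vectors with the same core by splitting successively at the gaps inside the edges. After these splits, all sets other than $B_0,\ldots,B_k$ have size $o(b)$, and hence non-positive gain. Thus $\sum_i g(B_i)>0$.

On the other hand, $\Delta(L_i)=\frac{i}{n-i}|L_i|$, so $\sum_i g(L_i)=0$. We have $g(L_i)=O(n^{k-1})$ for $i<k$, and hence also for $i=k$. Lemma~\ref{mac} gives $g(B_i)\le(1-\theta_i)g(L_i)$. For $i=k$, the derivative estimates in the proof of Lemma~\ref{gain} improve this to
$$g(B_k)\;\le\;(1-\theta_k)g(L_k)-\big(1-o(1)\big)\frac{\theta_k b}{\log n}.$$
Each member of $\L_i(n)$ is a subgraph of $\Omega(n^{k-i})$ members of $\L_k(n)$, and each of the latter has $\binom ki$ subgraphs in $\L_i(n)$. As $\G$ is a down-set, this gives $\theta_i=O(\theta_k)$. Therefore
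$$\sum_{i=0}^k g(B_i)\;\le\;\theta_k\Big(O(n^{k-1})-\big(1-o(1)\big)\frac{b}{\log n}\Big)\;\le\;0,$$
which is a contradiction.
\end{proof}

\section{Families of exponential size}\label{expsec}

The aim of this section is the following proposition.

\begin{prop}\label{entropy}
For every $0<p<1$ there is a constant $c=c(p)$, with $c=\eta(p)$ if $p\le p_0$ and $c>\log\varphi$ if $p>p_0$, such that the following holds for each fixed $\eps>0$. If $\G$ is a non-empty family of ordered graphs on $[n]$ with $|\d\G|\le(1-\eps)(1-p)|\G|$, then $\log|\G|\ge(c-o(1))n$.
\end{prop}

Fix $p$ and $\eps$, and put $\rho=1-p$. We begin by choosing $c$ and recording the numerical facts we need. Let
$$\chi(s)=\min\{s/p,1\}\qquad\text{and}\qquad\Phi(x)=(1+x)\,h\Big(\frac{x}{1+x}\Big).$$
Since $\Phi'(x)=\log(1+1/x)$, the function $\Phi$ is concave.

\begin{obs}\label{calc}
There exist $c$ of the form stated in Proposition~\ref{entropy}, with $1/c\ge2.078$, and $\beta\in[p_0,1/2]$, such that the following hold.
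\begin{itemize}
\item[$(a)$] $h(s)/c\ge\chi(s)+s$ for $0\le s\le\beta$.
\item[$(b)$] $-(1-s)\log(1-s)/c\ge\chi(s)-s$ for $\beta\le s\le1$.
\item[$(c)$] $h(s)/c\ge\chi(s)+0.88s$ for $0\le s\le1/2$.
\item[$(d)$] $\displaystyle\frac{\Phi(x)}{c}-1\ge\begin{cases}1.5x+0.5\rho&\text{for }\beta/(1-\beta)\le x\le1.2,\\ 1.28+0.72x&\text{for }1.2\le x\le3,\\ 2+1.31\log x&\text{for }x\ge3.\end{cases}$
\end{itemize}
\end{obs}

\begin{proof}
Note that $1/\log\varphi=2.07808\ldots$. We first prove $(a)$, $(b)$, and the case $x=\beta/(1-\beta)$ of $(d)$.

Suppose that $p\le p_0$. Take $c=\eta(p)$ and $\beta=\rho/(1+\rho)$, so that $p\le p_0\le\beta$. Equality holds in $(a)$ at $s=0$ and $s=p$, so by concavity it suffices to check that $\eta(\beta)\ge\eta(p)$. This is an equality when $p=p_0$. Moreover $\beta/(1-\beta)^2=\rho(1+\rho)\le\rho^2/p$, so $|\eta'(\beta)|\le\eta'(p)$ by~\eqref{etaprime}. As $|d\beta/dp|\le1$, the difference $\eta(\beta)-\eta(p)$ is non-increasing in $p$, and $(a)$ follows. Part~$(b)$ holds because $-\log(1-s)\ge\log\varphi\ge c$. By $(a)$, we also have $\Phi(\rho)/c-1\ge(1+\rho)(1+\beta)-1=2\rho$.

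Suppose that $p>p_0$. Take $\beta=p_0$, and take $c>\log\varphi$ sufficiently close to $\log\varphi$. Then $(a)$ holds because $h(s)\ge s(1+1/p_0)\log\varphi$ for $s\le p_0$. We may assume that $c\le\log(1/\rho)$; this gives $(b)$ for $s\ge p$, and hence for $s\le p$ by concavity. At $x=\beta/(1-\beta)=1/\varphi$ we have $\Phi(x)/\log\varphi-1=2x>1.5x+0.5\rho$, as required.

For $(c)$, use $(a)$ on $[0,p_0]$. On $[p_0,1/2]$ we have $2.078\,h(s)\ge1+0.88s$, as one checks at the endpoints.

For $(d)$, we have $\Phi(1.2)>1.5158$ and $\Phi(3)>2.249$. So the left-hand side exceeds $2.149$ at $x=1.2$ and $3.67$ at $x=3$. The second bound follows by concavity. So does the third, since $\Phi'(x)/c\ge2/(x+1)\ge1.31/x$ for $x\ge3$. For the first bound it remains to check that $1.5158/c\ge2.8+0.5\rho$. This follows from $1/c\ge2.078$ if $p\ge0.31$, from $c\le\eta(0.31)<0.473$ if $1/4\le p\le0.31$, and from $c\le\eta(1/4)<0.45$ if $p\le1/4$.
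\end{proof}

Let $\G$ be as in Proposition~\ref{entropy}. We may assume that $\G$ is a down-set and, as $c<\log2$, that $|\G|\le2^n$. Each member of $\G$ then has at most $n$ edges.

Write $N^-(v)$ for the set of neighbours of $v$ which are smaller than $v$. Call $v$ a \emph{source} if it is not isolated but $N^-(v)=\emptyset$. The \emph{label} of $v$ records $N^-(v)$ and whether $v$ is a source. The \emph{history} of a graph at $v$ is the sequence of labels of $1,\ldots,v-1$. For a family $\A$ and $G\in\A$, consider the members of $\A$ with the same history at $v$ as $G$, and let $\zeta_\A(G,v)$ be the proportion of them in which $v$ is isolated.

We first pass to a subfamily which is almost a down-set, and in which $\zeta$ is rarely much larger than $\rho$. Put $R=\lfloor n^{1/4}\rfloor$.

\begin{lemma}\label{regular}
There exist a non-empty family $\A\subset\G$ and an integer $K_0$ with the following properties.
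\begin{itemize}
\item[$(i)$] A spanning subgraph of a member of $\A$ belongs to $\A$ if and only if it has at least $K_0$ edges.
\item[$(ii)$] All but $o(|\A|)$ members of $\A$ have at least $K_0+R$ edges.
\item[$(iii)$] $\sum_{G\in\A}\sum_{v\in[n]}\big(\zeta_\A(G,v)-\rho\big)_+=o(n|\A|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $G\in\G$ \emph{good} if $\zeta_\G(G,v)\le\rho$ for all $v$. Otherwise call it \emph{bad}, and let $\tau(G)$ be the first vertex at which this fails. The vertex $\tau(G)$ is isolated in a proportion at least $\rho$ of the bad graphs. We claim that $G\mapsto G-\tau(G)$ is injective on these graphs. Indeed, suppose that $G$ and $G'$ have the same image, and $\tau(G)\le\tau(G')$. Deleting an isolated vertex does not alter the labels of smaller vertices, so $G$ and $G'$ have the same history at $\tau(G)$. Hence $\tau(G')=\tau(G)$, and $G'=G$. So there are at most $|\d\G|/\rho\le(1-\eps)|\G|$ bad graphs.

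Choose $K$ so that the family $\X_0$ of good graphs with $K$ edges has size at least $\eps|\G|/(n+1)$. Let $\X_r\subset\G$ consist of the graphs obtained from members of $\X_0$ by deleting at most $r$ edges. For some $r\in\{R,2R,\ldots,R^2\}$ we have
$$|\X_r|\;\le\;\big((n+1)/\eps\big)^{1/R}|\X_{r-R}|\;=\;\big(1+o(1)\big)|\X_{r-R}|.$$
Then $\A=\X_r$ and $K_0=K-r$ satisfy $(i)$ and $(ii)$.

For each $G\in\A$ fix a graph $G^+\in\X_0$ containing it. Let $W$ record the edges of $G^+$ which are missing from $G$ and, for each of their endpoints, whether it is a source in $G$ and whether it is a source in $G^+$. Now choose $G\in\A$ uniformly. Then $H(W)=O(\sqrt n\log n)$. Given $W$, the histories of $G$ and $G^+$ at any vertex determine each other, and so do the graphs themselves.

Let $q_v$ be the distribution of the label of $v$ in $G^+$, given $W$ and the history at $v$. Let $\pi_v$ be the distribution of the label of $v$ in a uniform member of $\G$ with the same history at $v$ as $G^+$. By the chain rule for relative entropy,
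$$\sum_v\E\,D(q_v\|\pi_v)\;=\;\log|\G|-H(G^+\,|\,W)\;\le\;\log\frac{|\G|}{|\A|}+H(W)\;=\;o(n).$$
By Pinsker's inequality and Cauchy--Schwarz, the expected total variation distances between $q_v$ and $\pi_v$ sum to $o(n)$. Since $G^+$ is good, $\pi_v$ gives probability at most $\rho$ to $v$ being isolated. The labels in $G$ and $G^+$ agree except at the at most $2r$ vertices listed in $W$. Hence
$$\sum_v\E\Big(\mathbb{P}\big(v\text{ is isolated in }G\,\big|\,W,\text{ history of $G$ at }v\big)-\rho\Big)_+=o(n).$$
By Jensen's inequality we may remove $W$ from the conditioning, which gives $(iii)$.
\end{proof}

From now on we work in $\A$, and call a quantity \emph{negligible} if it is $o(n|\A|)$. The \emph{leading edge} of a source is the edge to its smallest neighbour. A source $u<v$ is \emph{waiting} at $v$ if it has no neighbour smaller than $v$; this is determined by the history at $v$.

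We identify an unknown member of $\A$ by a decision tree. For $v=1,\ldots,n$ in turn, we find the label of $v$ by asking the following questions.
\begin{itemize}
\item[(Q1)] Which is the smallest waiting neighbour of $v$, if any?
\item[(Q2)] If there is one, then for each larger waiting vertex $u$ in turn: is $uv$ an edge?
\item[(Q3)] For each $u<v$ which is not waiting, in turn: is $uv$ an edge?
\item[(Q4)] If no neighbour of $v$ has been found: is $v$ a source?
\end{itemize}
Thus (Q1) and (Q2) reveal the leading edges, and (Q3) reveals the others. The answers `none' and `no' are \emph{negative}; all others are \emph{positive}.

By a \emph{question} $Q$ we mean a node of this tree. Let $T_Q$ be the set of graphs in $\A$ which reach it. For a uniform member of $T_Q$, let $H_Q$ be the entropy of the answer and $s_Q$ the probability that it is positive. Call $Q$ \emph{open} if all earlier answers at the same vertex were negative. Its \emph{charge} is $|T_Q|\chi(s_Q)$ if it is open, and zero otherwise. Its \emph{surplus} is $|T_Q|H_Q/c$ minus its charge. By the chain rule,
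\begin{equation}\label{chain}
\frac{|\A|\log|\A|}{c}\;=\;\text{total charge}\,+\,\text{total surplus}.
\end{equation}

\begin{lemma}\label{charge}
The total charge is at least $(1-o(1))n|\A|$.
\end{lemma}

\begin{proof}
Fix a history at $v$, with corresponding proportion $\zeta$, and follow the negative answers at $v$. They are all negative exactly when $v$ is isolated. If $s_Q\le p$ throughout, then the charge per graph with this history is $(1-\zeta)/p$. Otherwise, let $a$ be the probability of reaching the first question with $s_Q>p$; the charge per graph is then at least $(1-a)/p+a\ge1$. In both cases it is at least $1-(\zeta-\rho)_+/p$. Now use Lemma~\ref{regular}$(iii)$.
\end{proof}

It remains to bound the total surplus from below. Let $f(x)=\min\{2,\,2.078\log x\}$, which is concave and non-decreasing for $x\ge1$. Let $u$ be a source of $G\in\A$, with leading edge $uv$. Consider the question which reveals this edge, and let $a$ be the probability there of the answer given by $G$. Put $I(G,u)=f(1/a)$, and define the \emph{cost} of $(G,u)$ by
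$$\kappa(G,u)\;=\;2-I(G,u)-0.88\cdot\mathbf{1}[\deg u\ge2]-0.5\cdot\mathbf{1}[\deg v\ge2].$$
Note that $\kappa(G,u)\le2$.

\begin{lemma}\label{edges}
The total surplus of the questions of types \textup{(Q1)--(Q3)} is at least
$$\sum_{(G,u)}\big(1-\kappa(G,u)\big)-o(n|\A|),$$
where the sum is over all $G\in\A$ and all sources $u$ of $G$.
\end{lemma}

\begin{proof}
Let $Q$ have type (Q1), and let its positive answers have probabilities $a_u$, with sum $s$. Then
$$H_Q/c-\chi(s)\;\ge\;\sum_u a_u\big(f(1/a_u)-1\big).$$
If $s\le\beta$, this follows from Observation~\ref{calc}$(a)$, since $H_Q\ge h(s)$ and $f\le2$. If $s\ge\beta$, it follows from Observation~\ref{calc}$(b)$, since $\log(1/a_u)/c\ge f(1/a_u)$. A question of type (Q2) is not open, and has $H_Q/c\ge s_Qf(1/s_Q)$. So the surplus from these two types pays $I(G,u)-1$ for each pair $(G,u)$. It pays a further $j-1$ for each vertex of $G$ which is the larger end of $j\ge1$ leading edges.

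Now let $Q$ have type (Q3), and put $s=s_Q$. We have $h(s)/c\ge2.88\min\{s,1-s\}$. Together with Observation~\ref{calc}$(c)$, this shows that the surplus of $Q$ is at least
$$|T_Q|\big(0.88s-3(2s-1)_+\big),$$
and that $0.88$ may be replaced by $2.88$ if $Q$ is not open. Deleting the edge $uv$ which $Q$ asks about changes no earlier answer, because $u$ has a neighbour smaller than $v$. So this deletion injects the graphs which answer `yes' into those which answer `no', except for graphs with exactly $K_0$ edges. There are $o(|\A|)$ such graphs, each with at most $n$ edges. Hence the terms $|T_Q|(2s-1)_+$ have negligible sum. Up to this error, every non-leading edge of every $G$ is paid $0.88$, and is paid a further $2$ if its larger end is also the larger end of a leading edge.

It remains to check that these payments cover the last two terms in the cost. If a source $u$ has degree at least two, then it is the smaller end of a non-leading edge, which supplies $0.88$. Next let $v$ have degree at least two and be the larger end of $j\ge1$ leading edges; we need $j/2$. If $j\ge2$, we use the payment of $j-1$. If $j=1$, then $v$ lies on a non-leading edge. If $v$ is its larger end, we use the further payment of $2$. If $v$ is its smaller end, we use its payment of $0.88$, which is still available because $v$ is not a source.
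\end{proof}

The next lemma is the heart of the argument: the questions of type (Q4) pay for the costs. Fix such a question, at a vertex $u$. Let $\Y$ and $\ZZ$ be the sets of graphs reaching it in which $u$ is a source and in which $u$ is isolated, respectively. Put $y=|\Y|$ and $z=|\ZZ|$.

\begin{lemma}\label{sources}
The surplus of this question is at least $\sum_{G\in\Y}(\kappa(G,u)-1)$, up to an error whose sum over all questions of type \textup{(Q4)} is negligible.
\end{lemma}

\begin{proof}
The \emph{base} of $G\in\Y$ is obtained by deleting all edges at $u$. Call $G$ \emph{defective} if its base is not in $\A$, and let $m$ be the number of defective graphs in $\Y$. A defective graph has fewer than $K_0+R$ edges, or has $\deg u>R$. Each graph has at most $2n/R$ vertices of degree greater than $R$, so the sum of $m$ over all questions is negligible. It therefore suffices to bound
$$S\;=\;\sum_{G\in\Y}\kappa(G,u)-2m.$$

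Suppose that we partition $\Y$ into groups, and compute the probability in the definition of $I(G,u)$ within the group of $G$. This cannot decrease the total cost. Indeed, let $T\subset\Y$ be the set of graphs reaching some later question, and let $Y\subset T$ be those giving a particular answer which reveals the leading edge of $u$. If $T_i$ and $Y_i$ are their intersections with the groups, then Jensen's inequality gives
$$|Y|\,f\big(|T|/|Y|\big)\;\ge\;\sum_{i:\,Y_i\ne\emptyset}|Y_i|\,f\big(|T_i|/|Y_i|\big).$$
We always take the defective graphs as one group, whose cost is at most $2m$. The remaining graphs have their bases in $\ZZ$, and those with a given base form a \emph{fibre}.

\medskip
\noindent\textbf{Claim 1}: A fibre of size $N\ge1$, taken as a group, has total cost at most $\min\{1.28+0.72N,\ 2+1.31\log N\}$.
\medskip

Suppose that $\ell\ge1$ members of the fibre have leading edge $uv$, and that $L$ members have a leading edge ending after $v$. All $\ell+L$ of them reach the question which reveals $uv$, and exactly the first $\ell$ give the answer revealing it. At most one of these $\ell$ has $\deg u=1$. Deleting $uv$ from the others gives distinct members of the fibre, by Lemma~\ref{regular}$(i)$. Hence $L\ge\ell-1$, and the $\ell$ graphs have total cost at most
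$$\gamma(\ell,L)\;=\;\ell\big(2-f(1+L/\ell)\big)-0.88(\ell-1).$$
For the largest such $v$ we have $L=0$, $\ell=1$ and $\gamma=2$. For every other $v$ we claim that
\begin{equation}\label{node}
\gamma(\ell,L)\;\le\;\min\big\{0.72\ell,\ 1.31\log(1+\ell/L)\big\}.
\end{equation}
If $L\ge1.7\ell$, then $\gamma\le0$. If $\ell\le L<1.7\ell$, then $f\ge1.44$, so $\gamma\le0.56<1.31\log(1+1/1.7)$. Finally, let $L=\ell-1\ge1$. Then
$$\gamma(2,1)<1.435<1.31\log3,\qquad\gamma(3,2)<1.06<1.31\log(5/2),$$
and for $\ell\ge4$ we have $f\ge1.16$, so $\gamma\le0.88<1.31\log2$. This proves~\eqref{node}. Summing over $v$ gives the claim, since the logarithms telescope to $\log N$.

\medskip
We sum Claim~1 over the $z$ possible bases. For $x\ge1$ the cost of a fibre of size $N$ is at most $2+1.31(\log x-1+N/x)$, even if $N=0$. Hence
\begin{equation}\label{two}
S\le1.28z+0.72y,\qquad\text{and}\qquad S\le z\big(2+1.31\log(y/z)\big)\ \text{ if }y\ge z>0.
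\end{equation}
When $y$ is close to $z$ we need a better bound.

\medskip
\noindent\textbf{Claim 2}: $S\le1.5y+0.5\rho z$, up to an error with negligible sum.
\medskip

By Claim~1, a fibre of size $N\ge2$ costs at most $1.5N$. A graph which is alone in its fibre has $\deg u=1$, and costs at most $1.5$ unless the neighbour of $u$ also has degree one. Call it \emph{lonely} in the latter case. We put all the lonely graphs into a single group.

The leading edge of $u$ in a lonely graph is revealed by a question of type (Q1). Call such a question \emph{decisive} if more than half of the lonely graphs reaching it answer $u$, and no earlier question on the way to it has this property. A lonely graph which reaches no decisive question costs at most $2-f(2)<1.5$. Suppose that, at a decisive question, $a$ lonely graphs answer $u$ and $a'<a$ do not. Their total cost is at most
$$2(a+a')-af(1+a'/a)\;\le\;2(a+a')-1.44a'\;\le\;1.5(a+a')+0.5a.$$
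Hence $S\le1.5y+0.5w$, where $w$ is the number of lonely graphs which answer $u$ at a decisive question.

By Lemma~\ref{regular}$(iii)$, we can let $J\to\infty$ so slowly that only $o(n|\A|/J)$ pairs $(B,v)$ with $B\in\A$ satisfy $\zeta_\A(B,v)>\rho+1/J$. Call these pairs \emph{exceptional}.

Let $G$ be counted by $w$, with leading edge $uv$. In its base $B$ the vertex $v$ is isolated, and the history of $B$ at $v$ is that of $G$ with the label of $u$ changed to `isolated'. The histories obtained in this way from different decisive questions are not initial segments of one another, so they define disjoint subsets of $\ZZ$. Hence at most $(\rho+1/J)z$ of the graphs counted by $w$ give a pair $(B,v)$ which is not exceptional. The terms $z/J$ sum to at most $n|\A|/J$, which is negligible.

It remains to count, over all questions, the triples $(B,u,v)$ such that $(B,v)$ is exceptional, $u<v$ are isolated in $B$, and $B+uv\in\A$. The pairs $(B,v)$ with at most $J$ choices of $u$ contribute a negligible number. Each other triple gives a different pair $(G,v)$, where $G=B+uv$. For this pair, more than $J$ members of $\A$ agree with $G$ in all the sets $N^-(v')$ with $v'\ne v$. For a uniform member of $\A$ we have
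$$\sum_v H\big(N^-(v)\,\big|\,N^-(v')\text{ for all }v'\ne v\big)\;\le\;\log|\A|\;\le\;n.$$
So there are at most $n|\A|/\log J$ such triples. This is negligible, and the claim follows.

\medskip
Finally, let $s=y/(y+z)$, so that the surplus of our question is $\sigma=(y+z)\big(h(s)/c-\chi(s)\big)$. We must show that $\sigma+y\ge S$, up to the error in Claim~2. If $z=0$, then every member of $\Y$ is defective, and $\sigma+y=0\ge S$. If $s\le\beta$, then $\sigma+y\ge2y\ge S$ by Observation~\ref{calc}$(a)$. Otherwise $x=y/z\ge\beta/(1-\beta)$, and
$$\sigma+y\;\ge\;z\big(\Phi(x)/c-1\big).$$
The lemma now follows from Observation~\ref{calc}$(d)$, using Claim~2 if $x\le1.2$, and~\eqref{two} otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{entropy}]
Each pair $(G,u)$, where $u$ is a source of $G\in\A$, belongs to exactly one question of type (Q4). So by Lemmas~\ref{edges} and~\ref{sources}, the total surplus is at least $-o(n|\A|)$. By~\eqref{chain} and Lemma~\ref{charge}, we have $\log|\G|\ge\log|\A|\ge(c-o(1))n$.
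\end{proof}

\section{Proofs of Theorem~\ref{asymp} and Corollary~\ref{hered}}\label{proofsec}

The implication displayed in the Introduction is immediate from Proposition~\ref{entropy}, and its sharpness follows from Proposition~\ref{ext} and Observation~\ref{sizes}$(c)$. For Theorem~\ref{asymp} we must also deal with subexponential sizes.

\begin{proof}[Proof of Theorem~\ref{asymp}]
Suppose that there is a sequence of counterexamples with $n\to\infty$. We may assume that they are down-sets, that $k\le n/2$, and that $k/n\to\alpha$.

If $\alpha>0$, let $q$ be as in Observation~\ref{sizes}$(c)$, and choose $p$ with $q<p<\min\{(1+\eps)q,1\}$. Proposition~\ref{entropy} gives $\log|\G|\ge(c(p)-o(1))n$. But $c(p)>\eta(q)$, which contradicts $|\G|\le b_k(n)$.

If $\alpha=0$, then $\log|\G|=o(n)$, so every core has $o(n)$ vertices. Fix a core $C$ which occurs, and write $|A_C|=\binom{d+x}{d}$, where $d=(1-o(1))n$ is the number of isolated vertices. If $x\ge(1+\eps/2)k$, then for large $n$
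$$|A_C|\;\ge\;\binom{d+k}{d}\exp\bigg(\frac{\eps k}{2}\sum_{j=1}^d\frac{1}{j+(1+\eps/2)k}\bigg)\;\ge\;\frac{d^k}{k!}\,e^{2k}\;>\;b_k(n),$$
since the sum tends to infinity. So $x<(1+\eps/2)k$ for every core. By~\eqref{cores} and Lemma~\ref{mac}, we obtain $\Delta(\G)\le(1+\eps/2+o(1))\frac kn|\G|$. By Observation~\ref{sizes}$(b)$, $\G$ is not a counterexample.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hered}]
$(a)$ Suppose that $n\ge N$ and $|\P_n|<b_k(n)$. By Theorem~\ref{exact}, the family $\P_{n+1}$ has no subfamily of size $b_k(n+1)$. So the theorem applies to $\P_{n+1}$ itself, and gives $|\P_{n+1}|/b_k(n+1)\le|\P_n|/b_k(n)$. The result follows by induction.

$(b)$ By Lemma~\ref{down}, the families $(\P_n)^*$ form a hereditary property with the same speed. So we may assume that each $\P_n$ is a down-set. A member with $j$ edges then gives $2^j$ members on the same number of vertices, which is at most $2j$. Hence $j$ is bounded, and only finitely many cores occur.

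Call a core \emph{$i$-flexible} if it has $i+1$ gaps which are simultaneously arbitrarily large in members of $\P$. By heredity, every vector supported on these gaps then occurs. Some core is $k$-flexible, since otherwise $|\P_n|=O(n^{k-1})$. Given $0\le i\le k$, choose $i+1$ of its large gaps. Between each two consecutive chosen gaps, pick a vertex and one edge at that vertex, and delete all edges not picked. This gives an $i$-flexible core $C_i$ with at most $2i$ vertices.

Now fix $n$, and consider the cores $C_l$ with $l\le\min\{k,n/2\}$. Some of them may coincide. For each core $C$ among them, let $i$ and $j$ be the least and greatest indices in this range with $C_i=C_j=C$. The number of members of $\P_n$ with core $C$ is at least
$$\binom{n-2i+j}{j}\;=\;\binom{n-i}{i}+\sum_{l=i+1}^j\binom{n-2i+l-1}{l}\;\ge\;\sum_{l=i}^j\binom{n-l}{l}.$$
Summing over the distinct cores gives $|\P_n|\ge b_k(n)$.
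\end{proof}

\section{Open problems}\label{qsec}

We have not been able to prove the natural common strengthening of our two theorems, in which there is neither an error term nor a lower bound on $n$.

\begin{conj}
For all $n\ge2$ and $k\in\N$, every family $\G$ of at most $b_k(n)$ ordered graphs on $[n]$ satisfies $|\d\G|\ge(1-p_k(n))|\G|$.
\end{conj}

Nor do our results give the exact minimum of $|\d\G|$ at all sizes between $b_{k-1}(n)$ and $b_k(n)$. A natural candidate is $\R_{k-1}(n)$ together with a colexicographic initial segment of $\L_k(n)$.

Finally, Proposition~\ref{entropy} shows that a ratio $|\d\G|/|\G|$ below $1/\varphi$ by a constant requires a family exponentially larger than $F_n$, but it does not give the correct rate.

\begin{qu}
Let $\lambda>\varphi$. What is the asymptotic minimum of $|\d\G|/|\G|$ over non-empty families of at most $\lambda^n$ ordered graphs on $[n]$? In particular, is it $1/2$ when $\lambda=2$?
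\end{qu}

The value $1/2$ is attained by the spanning subgraphs of the path $12\cdots n$.

\end{document}
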